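\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Rainbow Hamilton cycles in tough graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every fixed $K$ and all sufficiently large $t$, every $t$-tough graph carries an $O(1/t)$-spread probability measure on its $K$-tough spanning subgraphs. The subgraphs may be required to avoid prescribed pairs of edges, provided that no edge lies in more than $\mu t$ of these pairs, where $\mu=\mu(K)>0$. No pseudorandomness or maximum degree condition is imposed, and $t$ may be a constant.

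Together with the recent proof of Chv\'atal's toughness conjecture, this shows that an $n$-vertex $t$-tough graph has a rainbow Hamilton cycle under every globally $\mu t$-bounded colouring. In fact, it has $(\Omega(t))^n$ such cycles, it has $\Omega(t)$ edge-disjoint ones, and one of them asymptotically almost surely survives percolation at rate $O(\log n/t)$. All four bounds are optimal up to the constants.
\end{abstract}
\maketitle

\section{Introduction}

A graph $G$ is \emph{$t$-tough} if it has at least $2t+1$ vertices and $|S|\geq tc$ whenever $G-S$ has $c\geq2$ components. The condition on the order is automatic unless $G$ is complete, and it ensures that $\delta(G)\geq2t$ in all cases. Toughness was introduced by Chv\'atal~\cite{Chv}. Every Hamiltonian graph is $1$-tough, and he conjectured that some constant toughness is also sufficient.

Large toughness is a feature of very different graphs. Examples include complete graphs, good spectral expanders, high powers of cycles, highly connected claw-free graphs, and graphs whose connectivity greatly exceeds their independence number. A tough graph may have linear diameter, and its degrees may be arbitrarily unbalanced. We show that toughness alone yields several strong forms of Hamiltonicity which so far have been derived from density or pseudorandomness.

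\medskip
\noindent\textbf{Rainbow and conflict-free Hamilton cycles.}
An edge-colouring is \emph{globally $k$-bounded} if no colour is used more than $k$ times, and a subgraph is \emph{rainbow} if it repeats no colour. More generally, a \emph{conflict graph over $G$} is a graph $\Gamma$ on the set $E(G)$, and a subgraph of $G$ is \emph{conflict-free} if its edge set is independent in $\Gamma$. Joining edges of equal colour turns a globally $k$-bounded colouring into a conflict graph with $\Delta(\Gamma)<k$.

Albert, Frieze and Reed~\cite{AFR} found rainbow Hamilton cycles in globally $\mu n$-bounded colourings of $K_n$, and Coulson and Perarnau~\cite{CP} did so in Dirac graphs. Krivelevich, Lee and Sudakov~\cite{KLS16} treated random graphs. Coulson, Keevash, Perarnau and Yepremyan~\cite{CKPY} suggested that degree conditions forcing a spanning structure should also force a rainbow copy of it, and asked for a sparse instance of this principle. Their question was answered by Aigner-Horev, Hefetz and Person~\cite{AHP}, whose work is our starting point. They found conflict-free Hamilton cycles in every spanning subgraph of minimum degree $(1/2+\eps)pn$ of a sufficiently bijumbled graph of density $p$, whenever $\Delta(\Gamma)\leq\mu pn$ and $pn$ is at least a large constant.

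\medskip
\noindent\textbf{Enumeration, percolation, and spread.}
Dirac graphs have $(\Omega(n))^n$ Hamilton cycles~\cite{CK}, and they remain Hamiltonian after percolation at rate $O(\log n/n)$~\cite{KLS14}. Statements of both kinds follow from the existence of a well-distributed measure.

\begin{definition}
A probability measure on subgraphs $F$ of $G$ is \emph{$q$-spread} if $\PP[Z\subseteq E(F)]\leq q^{|Z|}$ for every $Z\subseteq E(G)$.
\end{definition}

A $q$-spread measure on Hamilton cycles has at least $q^{-n}$ cycles in its support. By the theorem of Frankston, Kahn, Narayanan and Park~\cite{FKNP}, one of them is likely to survive percolation at rate $O(q\log n)$. In~\cite{AHP}, an $O(1/(pn))$-spread measure is constructed in the pseudorandom setting described above.

\medskip
\noindent\textbf{Hamilton cycles in tough graphs.}
Bauer, Broersma and Veldman~\cite{BBV} showed that no toughness below $9/4$ forces Hamiltonicity. Segal and Verstraete~\cite{SV} found cycles of polynomial length in $15$-tough graphs. Christoph, Hunter and Sudakov~\cite{CHS} found almost spanning cycles when $t=\omega(\log^3n)$. They also proved that sampling the vertices of a $t$-tough graph at rate $p$ typically leaves an $\Omega(p^2t)$-tough graph, provided that $p^2t=\omega(\log n)$. A proof of Chv\'atal's conjecture has now appeared.

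\begin{theorem}[\cite{Tough}]\label{thm:chvatal}
There is a constant $t_*$ such that every $t_*$-tough graph on at least three vertices is Hamiltonian.
\end{theorem}

\subsection{Our results}
Our first result is the rainbow form of Theorem~\ref{thm:chvatal}.

\begin{theorem}[Rainbow Hamilton cycles]\label{thm:rainbow}
There are absolute constants $t_0,\mu>0$ such that, for every $t\geq t_0$, every globally $\mu t$-bounded colouring of a $t$-tough graph admits a rainbow Hamilton cycle.
\end{theorem}

Write $G_p$ for the random subgraph of $G$ in which each edge is kept independently with probability $p$.

\begin{proposition}[Counting, packing, and percolation]\label{prop:quant}
There are absolute constants $t_0,\mu,a,L>0$ with $at_0\geq2$, and a sequence $\xi_n\to0$, such that the following hold. Let $t\geq t_0$, and let $G$ be an $n$-vertex $t$-tough graph with a globally $\mu t$-bounded colouring.
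\begin{enumerate}
\item $G$ has at least $(at)^n$ rainbow Hamilton cycles.
\item $G$ has $\lfloor\mu t\rfloor$ pairwise edge-disjoint rainbow Hamilton cycles.
\item If $L\log n/t\leq p\leq1$, then $G_p$ has a rainbow Hamilton cycle with probability at least $1-\xi_n$.
\end{enumerate}
\end{proposition}

We are not aware of an earlier exponential lower bound on the number of Hamilton cycles in graphs of constant toughness, even without colours.

All of these bounds have the right order. For integers $t\geq1$ and $n>2t$, the $t$th power of the $n$-cycle is $t$-tough and $2t$-regular. It has a globally $(t+1)$-bounded colouring with fewer than $n$ colours. It has at most $(2t)^n$ Hamilton cycles, and at most $t$ edge-disjoint ones. Its percolation at rate $\min\{1/2,\log n/(10t)\}$ asymptotically almost surely has isolated vertices.

\subsection{Methodology}
We work with a refinement of toughness which counts edges as well as vertices. For a family $\cP$ of disjoint vertex sets, let $e_G(\cP)$ be the number of edges of $G$ joining distinct members of $\cP$.

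\begin{definition}\label{def:Td}
Let $T,d\geq1$. A graph $G$ on at least $2T+1$ vertices is \emph{$(T,d)$-tough} if $e_G(\cP)\geq d|\cP|$ whenever $\cP$ is a partition of $V(G)\setminus S$ into at least two non-empty parts and $|S|\leq T|\cP|$.
\end{definition}

For fixed $T$, every $t$-tough graph with $t$ large is $(T,\Omega(t))$-tough (Lemma~\ref{lem:examples}). The results above therefore follow from the next theorem.

\begin{theorem}[Conflict-free Hamilton cycles with optimal spread]\label{thm:main}
There are absolute constants $T,d_0,\mu,L>0$ such that the following holds. Let $G$ be $(T,d)$-tough with $d\geq d_0$, and let $\Gamma$ be a conflict graph over $G$ with $\Delta(\Gamma)\leq\mu d$. Then there is an $L/d$-spread probability measure on the conflict-free Hamilton cycles of $G$. Moreover, $G$ has $\lfloor\mu d\rfloor$ pairwise edge-disjoint conflict-free Hamilton cycles.
\end{theorem}

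An $(n,d,\lambda)$-graph with $d/\lambda$ large is $(T,\Omega(d))$-tough, so for such graphs we recover the conclusions of~\cite{AHP}. The resilience statement of~\cite{AHP} is not implied, since a Dirac subgraph may have toughness only slightly above $1$.

Following~\cite{AHP}, we construct a measure on conflict-free \emph{carriers}, that is, on spanning subgraphs satisfying a sufficient condition for Hamiltonicity. Our carriers are tough graphs, and their construction is the main contribution of this paper.

\begin{theorem}[Conflict-free tough carriers]\label{thm:carrier}
For every integer $K\geq1$, there are $T,d_0,\mu,L>0$ such that the following holds. Let $d\geq d_0$, let $G$ be the disjoint union of $(T,d)$-tough graphs $G_1,\ldots,G_r$, and let $\Gamma$ be a conflict graph over $G$ with $\Delta(\Gamma)\leq\mu d$. Then there is an $L/d$-spread probability measure on the conflict-free spanning subgraphs $F\subseteq G$ for which every $F[V(G_i)]$ is $K$-tough.
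\end{theorem}

The essential case is $r=1$; larger $r$ is used only for packing. The hypothesis is necessary up to the constants (Observation~\ref{obs:converse}).

Theorem~\ref{thm:carrier} does not depend on the recent preprint~\cite{Tough}. Our results on Hamilton cycles use that preprint only through the statement of Theorem~\ref{thm:chvatal}, which we do not reprove. Any other consequence of toughness can be substituted for it. For instance, $2$-tough graphs have $2$-factors~\cite{EJKS}, so all of our results hold for $2$-factors independently of~\cite{Tough}.

\subsubsection{Methodology for the proof of Theorem~\ref{thm:carrier}}
In~\cite{AHP}, the host is first reduced to maximum degree $O(pn)$. The obstructions are then connected configurations, of which there are few through each vertex, and the local lemma applies. Here there is no bound on the degrees, and an obstruction may consist of huge components with a widely scattered separator. We treat small and large components separately.

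\medskip
\noindent\textbf{Component I. Small components.}
These are excluded by a vertex-expansion inequality. We show that this inequality can be certified on a family of vertex sets in which each vertex lies in only exponentially many sets of each size. The base of the exponential depends on neither $n$ nor the maximum degree.

\medskip
\noindent\textbf{Component II. Large components.}
We find a nearly regular weighted subgraph in which every cut with two large sides has far more weight than any single vertex. We then organise it into a hierarchy of weak expanders. Each of these has few minimal cuts through any given edge.

\medskip
\noindent\textbf{Component III. Repeated halving.}
The two local counts allow the local lemma to halve the graph, and the conflict degrees with it, whilst preserving both certificates almost exactly. The errors are summable, so halving can be repeated down to a constant scale. One further step removes the remaining conflicts.

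\begin{remark}
Repeated halving through the local lemma goes back to Alon~\cite{Alon}. Obtaining spread from the conditional estimate of Haeupler, Saha and Srinivasan~\cite{HSS} follows Jain and Pham~\cite{JP} and~\cite{AHP}. Counting cuts by random contraction is due to Karger~\cite{Karger}, and Easo, Severo and Tassion~\cite{EST} count minimal cutsets by randomised constructions. The smallest-part contraction rule behind Lemma~\ref{lem:bonds} has already been used in percolation theory; see~\cite{HST} and the references there. Random contractions preserving the non-trivial small cuts of a simple graph appear in~\cite{GNT}.
\end{remark}

\subsection{Organisation}
Section~\ref{sec:deduce} derives the results on Hamilton cycles from Theorem~\ref{thm:carrier}, which is proved in Section~\ref{sec:carrier}.

Graphs are simple and multigraphs are loopless. Each edge gives rise to two oppositely directed \emph{arcs}, and $e_G(X,Y)$ is the number of arcs with tail in $X$ and head in $Y$. The set of edges with exactly one end in $X$ is denoted by $\partial_GX$.

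\section{From tough carriers to Hamilton cycles}\label{sec:deduce}

We first relate Definition~\ref{def:Td} to toughness and to pseudorandomness. An $(n,d,\lambda)$-graph is a $d$-regular graph on $n$ vertices whose non-trivial eigenvalues have absolute value at most $\lambda$.

\begin{lemma}\label{lem:examples}
Let $T\geq1$.
\begin{enumerate}
\item If $t\geq15T$, then every $t$-tough graph is $(T,t/(15T))$-tough.
\item If $d/\lambda\geq24T^2$, then every $(n,d,\lambda)$-graph is $(T,d/(24T))$-tough.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S$ and $\cP$ be as in Definition~\ref{def:Td}, and put $c=|\cP|$.

(1) Set $d=t/(15T)$ and suppose that $e_G(\cP)<dc$. At least $c/2$ parts meet at most $4d$ of these edges. Among such parts, choose greedily $i\geq c/(10d)$ with no edges between them. Let $Z$ consist of $S$ and all external neighbours of the chosen parts. Then $|Z|\leq Tc+4di\leq14Tdi<ti$, whilst $G-Z$ has at least $i$ components. Toughness forces $G-Z$ to be connected. Hence $i=1$ and $V(G)=X\cup Z$, where $X$ is the chosen part. A vertex of another part now has degree at most $4d+|Z|<2t$, a contradiction.

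(2) Since $\lambda\geq1$, we have $n>d\geq24T$. Split $\cP$ into two groups of at least $c/3$ parts each, with unions $A$ and $B$, where $|A|\leq|B|$. From $|S|\leq Tc$ we obtain $|B|\geq n/(4T)$ and $n-|B|\leq4T|A|$. The expander mixing lemma, applied to $A$ and $V(G)\setminus B$, gives
\[
e_G(A,B)\geq\frac{d|A||B|}{n}-\lambda\sqrt{|A|(n-|B|)}
\geq\Bigl(\frac d{4T}-2\lambda\sqrt T\Bigr)|A|\geq\frac{dc}{24T}.\qedhere
\]
\end{proof}

\begin{observation}\label{obs:converse}
If $G$ carries a $q$-spread measure on $15T$-tough spanning subgraphs, where $q\leq1$, then $G$ is $(T,1/q)$-tough.
\end{observation}

\begin{proof}
Every $F$ in the support is $(T,1)$-tough by Lemma~\ref{lem:examples}. Thus $|\cP|\leq\EE[e_F(\cP)]\leq q\,e_G(\cP)$ for every $\cP$ as in Definition~\ref{def:Td}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a positive integer $K\geq t_*$. Take the constants of Theorem~\ref{thm:carrier} for this $K$, and halve $\mu$.

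Apply Theorem~\ref{thm:carrier} with $r=1$. By Theorem~\ref{thm:chvatal}, we may fix a Hamilton cycle in each graph $F$ in the support. The resulting random cycle is contained in $F$, so it is conflict-free and its law is $L/d$-spread.

For the packing, take $r=\lfloor\mu d\rfloor$ disjoint copies of $G$, each with its own copy of $\Gamma$. In addition, let any two copies of the same edge conflict. The conflict degree is at most $2\mu d$. Theorem~\ref{thm:carrier} yields $r$ edge-disjoint conflict-free $K$-tough spanning subgraphs of $G$, and each of them is Hamiltonian.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow} and Proposition~\ref{prop:quant}]
Let edges of equal colour conflict. By Lemma~\ref{lem:examples}, Theorem~\ref{thm:main} applies with $d=t/(15T)$, once $t_0$ is large and $\mu$ is small. It gives existence, packing, and a $q$-spread measure on rainbow Hamilton cycles with $q=O(1/t)$. Each cycle has mass at most $q^n$, so there are at least $q^{-n}$ of them.

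By~\cite[Theorem~1.6 and Remark~2.2]{FKNP}, there are an absolute constant $B$ and a sequence $\xi_n\to0$ with the following property. If a family of $n$-element sets carries a $q$-spread measure and $Bq\log n\leq p\leq1$, then a $p$-random subset of the ground set contains a member of the family with probability at least $1-\xi_n$. This gives the percolation statement.
\end{proof}

\section{Tough carriers through repeated halving}\label{sec:carrier}

In this section we prove Theorem~\ref{thm:carrier}. We define the structure that is preserved under halving, state three lemmas about it, and deduce the theorem. The lemmas are proved afterwards.

A multigraph $G$ on $V$ is \emph{$(\alpha,\beta)$-expanding} if
\begin{equation}\label{eq:exp}
e_G(X,V\setminus S)+\beta|S|\geq\alpha|X|\qquad\text{for all disjoint }X,S\subseteq V.
\end{equation}
This property persists if $\alpha$ is decreased, if $\beta$ is increased, or if both are multiplied by the same number in $(0,1]$.

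Fix positive integers $T$ and $W$. A \emph{hierarchy} on $V$ is a laminar family $\cA$ of subsets of $V$, called \emph{blocks}, each of size at least $3W$. It is \emph{dominant} if some block has more than $|V|-3W$ vertices. The \emph{children} of a block $A$ are the maximal blocks properly contained in $A$, together with the singletons of the remaining vertices of $A$. Give blocks weight $W$ and singletons weight $1$, and write $w(Y)$ for the total weight of a collection $Y$ of them.

For a multigraph $H$ on $V$, the \emph{cell} $H_A$ is obtained from $H[A]$ by contracting each child of $A$ and deleting loops. Distinct cells are edge-disjoint. We say that $\cA$ has \emph{strength $\kappa$ in $H$} if, for every block $A$ and every bipartition $(Y,Y')$ of its children, at least $\kappa\sqrt{\min\{w(Y),w(Y')\}}$ edges of $H_A$ join $Y$ to $Y'$.

\begin{definition}
Let $H\subseteq G$ be multigraphs on $V$ and let $\cA$ be a hierarchy on $V$. The triple $(G,H,\cA)$ is a \emph{$(\tau,\rho)$-system} if
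\begin{itemize}
\item[(S1)] $G$ is $(T\tau/\rho,\rho\tau)$-expanding;
\item[(S2)] $\Delta(H)\leq4\rho\tau$;
\item[(S3)] $\cA$ has strength $\tau/(4\rho)$ in $H$.
\end{itemize}
\end{definition}

Here $\tau$ is the scale and $\rho\geq1$ records the accumulated error. The first lemma shows that a system certifies toughness.

\begin{lemma}[Certificate]\label{lem:cert}
Let $K\geq1$ be an integer, let $W=(2\cdot10^4K)^2$, and let $T,\sigma\geq100W$. If $(F,H,\cA)$ is a $(\sigma,2)$-system, $F$ is simple, and $\cA$ is dominant, then $F$ is $K$-tough.
\end{lemma}

The second lemma finds a system in the host. Let $G^{(N)}$ be obtained from $G$ by replacing each edge with $N$ parallel copies.

\begin{lemma}[Initial system]\label{lem:init}
For every $W$, there are $T\geq100W$ and $d_1$ such that the following holds. Let $G$ be $(T,d)$-tough with $d\geq d_1$, and put $D=\lfloor d/T\rfloor$. For all positive multiples $N$ of some integer $N_0\geq1$, there is an $(ND,1)$-system $(G^{(N)},H,\cA)$ with $\cA$ dominant.
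\end{lemma}

The third lemma sparsifies a system.

\begin{lemma}[Spread construction]\label{lem:sparse}
Fix $W$ and $T\geq100$, and let $\tau_0$ be sufficiently large. Let $(G,H,\cA)$ be a $(\tau,1)$-system with $\tau\geq\tau_0$, and let $\Gamma$ be a conflict graph over $G$ with $\Delta(\Gamma)\leq\tau/\tau_0$. Then, for some $\sigma\geq\sqrt{\tau_0}$, there is a $4\tau_0/\tau$-spread measure on the conflict-free spanning subgraphs $F\subseteq G$ for which $(F,F\cap H,\cA)$ is a $(\sigma,2)$-system.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:carrier}]
Take $W$ from Lemma~\ref{lem:cert}, then $T$ and $d_1$ from Lemma~\ref{lem:init}, and then $\tau_0\geq(100W)^2$ as in Lemma~\ref{lem:sparse}. Set
\[
\mu=1/(4T\tau_0),\qquad d_0=\max\{d_1,1/\mu\},\qquad L=8T\tau_0.
\]
Note that $D=\lfloor d/T\rfloor\geq d/(2T)\geq\tau_0$. Apply Lemma~\ref{lem:init} to every $G_i$ with a common $N$. The union of the resulting systems is an $(ND,1)$-system $(G^{(N)},H,\cA)$.

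Let two edges of $G^{(N)}$ conflict if they are copies of the same edge or of conflicting edges. The conflict degree is at most $N(\mu d+1)\leq2N\mu d\leq ND/\tau_0$, so Lemma~\ref{lem:sparse} applies. Every $F$ in the support of its measure uses at most one copy of each edge, and may be regarded as a $\Gamma$-conflict-free subgraph of $G$. The restriction of $(F,F\cap H,\cA)$ to $V(G_i)$ is a $(\sigma,2)$-system with a dominant hierarchy. Hence $F[V(G_i)]$ is $K$-tough by Lemma~\ref{lem:cert}. Finally, for $Z\subseteq E(G)$, summing over the choices of copies gives
\[
\PP[Z\subseteq E(F)]\leq N^{|Z|}\Bigl(\frac{4\tau_0}{ND}\Bigr)^{|Z|}\leq\Bigl(\frac Ld\Bigr)^{|Z|}.\qedhere
\]
\end{proof}

\subsection{Systems certify toughness}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
Let $V=V(F)$. We first show that
\begin{equation}\label{eq:largecut}
|\partial_HX|\geq16K\sigma\qquad\text{whenever }|X|,|V\setminus X|\geq4W.
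\end{equation}
Suppose that $X$ violates this. For a block $A$, put $m(A)=\min\{|A\cap X|,|A\setminus X|\}$, and call $A$ \emph{lopsided} if $m(A)\leq\sigma/16$.

Each vertex of $A$ is a child of the smallest block containing it. As $H$ is simple, (S3) gives that vertex at least $\sigma/8$ neighbours in $H[A]$. A lopsided block $A$ therefore spans at least $m(A)\sigma/16$ edges of $\partial_HX$. Consequently, $\sum m(A)<256K$ for every family of disjoint lopsided blocks.

A block with more than $|V|-3W$ vertices has $m(A)>W>256K$, so it is not lopsided. Let $A$ be an inclusion-minimal block which is not lopsided. The blocks among its children are disjoint and lopsided. By moving fewer than $256K$ vertices, we obtain from $X$ a set $X'$ which splits no child of $A$. By (S2),
\[
|\partial_HX'|<16K\sigma+256K\cdot8\sigma=2064K\sigma.
\]
Both $A\cap X'$ and $A\setminus X'$ have at least $\sigma/16-256K\geq W$ vertices. Each thus contains either a child of weight $W$ or at least $W$ singleton children. Now (S3) gives $|\partial_HX'|\geq\sigma\sqrt W/8=2500K\sigma$. This contradiction proves~\eqref{eq:largecut}.

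Clearly $|V|\geq3W\geq2K+1$. Suppose that $F-S$ has $c\geq2$ components and $|S|<Kc$. Let $c_1$ of the components have fewer than $4W$ vertices, and choose one vertex from each of these. The chosen vertices form an independent set with at most $|S|+4Wc_1$ neighbours. Applying (S1) to this set and its neighbourhood yields
\[
2\sigma(|S|+4Wc_1)\geq T\sigma c_1/2.
\]
Thus $|S|\geq2Kc_1$, and so $c_1<c/2$. The number $c_2$ of remaining components exceeds $c/2$ and is therefore at least two. By~\eqref{eq:largecut}, each of them sends at least $16K\sigma$ edges of $H$ to $S$. Hence $8\sigma|S|\geq16K\sigma c_2$, which gives $|S|>Kc$, a contradiction.
\end{proof}

\subsection{Construction of the initial system}\label{sec:init}

We use the following \emph{contraction process} on a multigraph, both here and in Section~\ref{sec:bonds}. Start from the partition of the vertices into singletons. At each step, \emph{select} a smallest part $A$, breaking ties by a fixed rule. Then \emph{pick} a uniformly random edge of $\partial A$ and merge the two parts that it joins. We need two facts.
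\begin{itemize}
\item[(C1)] The successive selected parts containing a given vertex have sizes at least $1,2,4,\ldots$, because each is merged with a part at least as large.
\item[(C2)] Fix an edge set $B$ and a stopping rule, and put $x(A)=|B\cap\partial A|/|\partial A|$. Suppose that, whenever an edge is about to be picked and no edge of $B$ has been picked before, the product of $1-x(A)$ over all parts selected so far is at least $\pi>0$. Then, with probability at least $\pi$, the process stops without picking an edge of $B$.
\end{itemize}
Indeed, the probability in (C2) equals the expectation of the final product in the modified process which always picks uniformly from $\partial A\setminus B$.

\begin{proof}[Proof of Lemma~\ref{lem:init}]
Set $M=\lceil13W\exp(10W)\rceil$, $T=3M$, and $d_1=72MT$, so that $D\geq72M$. Write $V=V(G)$ and $n=|V|$.

\medskip
\noindent\emph{I. Expansion and degree regularisation.}
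Let $X,S\subseteq V$ be disjoint, with $X\neq\varnothing$ and $|S|\leq T|X|$. Partition $V\setminus S$ into the singletons of $X$ and, if it is non-empty, the set $V\setminus(X\cup S)$. There are at least two parts, since $n>T+1$. Every edge between parts meets $X$, so $e_G(X,V\setminus S)\geq d|X|$. Hence $G$ is $(d,d/T)$-expanding, and thus $(TD,D)$-expanding. This gives (S1) for $G^{(N)}$, for every $N$.

For arbitrary $X,Z\subseteq V$, applying~\eqref{eq:exp} to $X\setminus Z$ and $Z$ gives
\[
e_G(X,V\setminus Z)+2D|Z|\geq D|X|.
\]
By the integral max-flow min-cut theorem, as in the regularisation step of~\cite{AHP}, there is a set of arcs of $G$ with all out-degrees equal to $D$ and all in-degrees at most $2D$. The underlying spanning subgraph $H_0$ has all degrees in $[D,3D]$.

\medskip
\noindent\emph{II. Connecting a partition with large parts.}
Let $\cQ$ be a partition of $V$ into parts of size at least $8M$, and put $k=MD$. We claim that there is a random subgraph $H_1\subseteq G$ such that $H_1/\cQ$ is always a union of $k$ edge-disjoint spanning trees, and $\EE[\deg_{H_1}(v)]\leq D$ for every $v\in V$.

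Consider the union of $k$ copies of the cycle matroid of $G/\cQ$. By the matroid union theorem (see~\cite[Chapters~42 and~51]{Sch}), the rank of $E(G-S)$ is the minimum of $e_{G-S}(\cP)+k(|\cQ|-|\cP|)$ over all partitions $\cP$ of $V$ into unions of parts of $\cQ$. We show that
\begin{equation}\label{eq:rank}
\operatorname{rank}E(G-S)\geq k(|\cQ|-1)-D|S|/2\qquad\text{for every }S\subseteq V.
\end{equation}
With $c=|\cP|$, we need $e_{G-S}(\cP)+D|S|/2\geq k(c-1)$. This is clear if $c=1$ or $|S|\geq2Mc$. Otherwise, fewer than $c/4$ parts of $\cP$ lie inside $S$. The number $c'$ of other parts then satisfies $c'>3c/4$, $c'\geq2$, and $|S|\leq Tc'$. So $e_{G-S}(\cP)\geq dc'\geq kc$, proving~\eqref{eq:rank}. Taking $S=\varnothing$ shows that every base is a union of $k$ edge-disjoint spanning trees.

Given $y\colon V\to[0,\infty)$, let the edge $uv$ cost $\max\{y(u),y(v)\}$, and let $B$ be a cheapest base, found greedily. For each $z\geq0$, apply~\eqref{eq:rank} to $S_z=\{v:y(v)>z\}$. It shows that at most $D|S_z|/2$ edges of $B$ cost more than $z$. Therefore
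\[
\sum_vy(v)\deg_B(v)\leq2\int_0^\infty\frac{D|S_z|}2\,dz=D\sum_vy(v).
\]
As $y$ was arbitrary, the minimax theorem provides a distribution on bases with all expected degrees at most $D$, as claimed.

\medskip
\noindent\emph{III. A weighting with large cuts.}
Run the contraction process on $H_0$ until all parts have size at least $8M$. A selected part $A$ has $|A|<D/9$, so
\begin{equation}\label{eq:vol}
|\partial_{H_0}A|\geq\frac89\sum_{v\in A}\deg_{H_0}(v)\geq\frac89D|A|.
\end{equation}
Given the final partition $\cQ$, choose $H_1$ as in Step~II. For $e\in E(G)$, put $u(e)=\PP[e\in H_0\cup H_1]$, and extend $u$ additively to edge sets. We claim that
\begin{equation}\label{eq:lp}
0\leq u(e)\leq1,\qquad D\leq u(\partial_G\{v\})\leq4D,\qquad u(\partial_GX)\geq WD
\end{equation}
for all edges $e$, all vertices $v$, and all $X$ with $3W\leq|X|\leq n-3W$.

Only the last inequality needs proof, and we may assume that $|\partial_{H_0}X|<WD$. As long as some vertex has more than two thirds of its $H_0$-edges in the cut, move it to the other side. Each move decreases the cut by more than $D/3$. After fewer than $3W$ moves we reach a set $X'\notin\{\varnothing,V\}$ with no such vertex. Put $B=\partial_{H_0}X'$, so that $|B|<WD$.

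By~\eqref{eq:vol}, every selected part has $x(A)\leq3/4$, and hence $1-x(A)\geq\exp(-2x(A))$. Summing over the ends of the edges of $B$ and using (C1), we obtain
\[
\sum_Ax(A)\leq2|B|\sum_{i\geq0}\frac9{8D\,2^i}<5W.
\]
By (C2), the set $X'$ is a union of parts of $\cQ$ with probability at least $\exp(-10W)$. In that case $|\partial_{H_1}X'|\geq MD$. Thus $u(\partial_GX')\geq13WD$, and $u(\partial_GX)\geq13WD-3W\cdot4D=WD$.

The linear system~\eqref{eq:lp} has integer coefficients, so we may replace $u$ by a rational solution. Let $N$ be any common denominator of its values. Let $H\subseteq G^{(N)}$ contain $Nu(e)$ copies of each edge $e$, and put $\tau=ND$. Then (S2) holds.

\medskip
\noindent\emph{IV. The hierarchy.}
We maintain a partition of $V$ into singletons and blocks, starting with singletons only. Suppose that no block has more than $n-3W$ vertices. By~\eqref{eq:lp}, every part $A$ satisfies $|\partial_HA|\geq\tau w(A)$. Hence there is a collection $U$ of at least two parts with
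\[
e_H(U)\geq\frac\tau2\bigl(w(U)-\sqrt{w(U)}\bigr),
\]
namely the whole partition. Choose such a $U$ to be inclusion-minimal. Every non-empty proper subcollection, including a single part, satisfies the reverse weak inequality. So, for each bipartition $(Y,Y')$ of $U$ with $w(Y)\leq w(Y')$, the number of edges between $Y$ and $Y'$ is at least
\[
\frac\tau2\Bigl(\sqrt{w(Y)}+\sqrt{w(Y')}-\sqrt{w(Y)+w(Y')}\Bigr)\geq\frac\tau4\sqrt{w(Y)}.
\]
The union of the parts in $U$ has at least $3W$ vertices. This is clear if $U$ contains a block. Otherwise, each vertex of the union has degree at least $ND/4$ inside it, and thus at least $D/4\geq3W$ distinct neighbours there. Merge $U$ into a new block, whose children are the members of $U$.

When the procedure ends, the blocks created form a dominant hierarchy of strength $\tau/4$ in $H$.
\end{proof}

\subsection{Construction of the carrier measure}

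We derive Lemma~\ref{lem:sparse} from three further lemmas. The first provides a local certificate for expansion. Given integers $\alpha$ and $\beta$, a \emph{fan} on a vertex set $C$ is a set $\Phi(C)$ of exactly $(\alpha-1)|C|$ arcs with tails in $C$, such that each vertex outside $C$ is the head of at most $\beta$ of them. Its \emph{rim} $\Lambda(C)$ is the set of heads outside $C$. For a subgraph $F$, let $y_v(F)$ be the number of arcs of $\Phi(C)$ which have head $v$ and come from edges of $F$. For $\beta'>0$, set
\[
f_C(F)=\sum_{v\in C}y_v(F)+\sum_{v\in\Lambda(C)}\min\{y_v(F),\beta'\}.
\]

\begin{lemma}[Local certificate for expansion]\label{lem:fans}
Let $\alpha\geq\beta\geq1$ be integers, with $\alpha$ larger than an absolute constant, and let $G$ be an $(\alpha,\beta)$-expanding multigraph. There is a family $\cC$ of non-empty vertex sets, each equipped with a fan, with the following properties.
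\begin{enumerate}
\item For every $b$, each vertex lies in at most $\alpha^{12b}$ members of $\cC$ of size $b$.
\item Let $\alpha',\beta'>0$. If a spanning subgraph $F\subseteq G$ satisfies $f_C(F)\geq\alpha'|C|$ for every $C\in\cC$, then $F$ is $((1-1/\alpha)\alpha',\beta')$-expanding.
\end{enumerate}
\end{lemma}

The second does the same for the cells. A \emph{bond} of a connected multigraph is a cut whose two sides are non-empty and connected. Every cut is a disjoint union of bonds.

\begin{lemma}[Counting bonds through an edge]\label{lem:bonds}
Let $\kappa$ be sufficiently large, and let $J$ be a multigraph in which $|\partial Y|\geq\kappa\sqrt{|Y|}$ whenever $|Y|\leq|V(J)|/2$. Then each edge lies in at most $\exp(s/\sqrt\kappa)$ bonds of size $s$.
\end{lemma}

The third is the form of the local lemma that we use. A \emph{test} on a finite set $E$ consists of a non-empty set $B\subseteq E$ and a real function $f$ on the subsets of $E$. We require that $f(F)$ depends only on $F\cap B$, and changes by at most $2$ when one element is added to $F$. The \emph{counting test} on $B$ has $f(F)=|F\cap B|$.

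\begin{lemma}[Sampling subject to tests]\label{lem:lll}
Let $p,\eps\in(0,1/2]$, let $\Gamma_0$ be a graph on $E$ with $p\Delta(\Gamma_0)\leq\eps/4$, and put $h=\Delta(\Gamma_0)+1$ and $\theta=\eps^2p^2/(16h^3)$. Let $(B_i,f_i)$ be finitely many tests satisfying
\begin{equation}\label{eq:budget}
\sum_{i:\,e\in B_i}\exp(-\theta|B_i|)\leq\theta^2\qquad\text{for every }e\in E.
\end{equation}
Let $R$ be a $p$-random subset of $E$. Then there is a $(1+\eps)p$-spread measure on the independent sets $F$ of $\Gamma_0$ which satisfy $|f_i(F)-\EE f_i(R)|\leq\eps p|B_i|$ for all $i$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
We describe a single step and then iterate it.

\medskip
\noindent\emph{I. One step.}
Let $(G,H,\cA)$ be any $(\tau,\rho)$-system with $\tau\geq\tau_0$ and $1\leq\rho\leq2$. Let $\Gamma$ be a conflict graph over $G$, and put $\eps=\tau^{-1/100}$. We consider two cases:
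\[
\text{(a) }\Delta(\Gamma)\leq\tau\text{ and }p=1/2;\qquad
\text{(b) }\Delta(\Gamma)\leq\tau^{1/30}\text{ and }p=\tau^{-1/20}.
\]
We claim that there is a $(1+\eps)p$-spread measure on subgraphs $F$ for which $(F,F\cap H,\cA)$ is a $(p\tau,(1+10\eps)\rho)$-system. Moreover, $F$ is conflict-free in case (b), and in case (a)
\begin{equation}\label{eq:confl}
\Delta(\Gamma[E(F)])\leq\max\{(1+\eps)\Delta(\Gamma)/2,\ \tau^{1/40}\}.
\end{equation}

We apply Lemma~\ref{lem:lll} on $E(G)$. In case (a), let $\Gamma_0$ be edgeless, so that $\theta=\tau^{-1/50}/64$. In case (b), let $\Gamma_0=\Gamma$; then $p\Delta(\Gamma_0)\leq\tau^{-1/60}\leq\eps/4$ and $\theta\geq\tau^{-11/50}/128$. In both cases $\theta\geq\tau^{-1/4}$. We use four types of tests.
\begin{itemize}
\item Put $\alpha=\lfloor T\tau/\rho\rfloor$, $\beta=\lceil\rho\tau\rceil$, and $\beta'=(1+\eps)p\beta$, and take $\cC$ from Lemma~\ref{lem:fans}. For each $C\in\cC$, use $f_C$ on the set of edges underlying $\Phi(C)$. This set has between $(\alpha-1)|C|/2$ and $(\alpha-1)|C|$ edges, all meeting $C$. These tests contribute at most $\sum_{b\geq1}2\alpha^{12b}\exp(-\theta(\alpha-1)b/2)$ to~\eqref{eq:budget}.
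\item For each vertex $v$ with $\deg_H(v)\geq p\tau$, use the counting test on the edges of $H$ at $v$. These contribute at most $2\exp(-\theta p\tau)$.
\item Use the counting test on each bond of each cell. Since all weights are at least one, the cells satisfy the hypothesis of Lemma~\ref{lem:bonds} with $\kappa=\tau/8$. These tests contribute at most $\sum_{s\geq\kappa}\exp(s/\sqrt\kappa-\theta s)$.
\item In case (a) only, use the counting test on each $\Gamma$-neighbourhood of size at least $\tau^{1/40}$. These contribute at most $\tau\exp(-\tau^{1/200}/64)$.
\end{itemize}
Each contribution decays faster than any power of $\tau$, so~\eqref{eq:budget} holds for large $\tau_0$.

Let $F$ be in the support of the resulting measure. Each counting test gives $\bigl||E(F)\cap B|-p|B|\bigr|\leq\eps p|B|$. This implies (S2) with the new parameters, as well as~\eqref{eq:confl}. It also implies (S3), because cuts are disjoint unions of bonds.

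To verify (S1), fix $C\in\cC$ and $v\in\Lambda(C)$. The variable $Y=y_v(R)$ is binomial with parameters $m\leq\beta$ and $p$, and $\beta'-pm\geq\eps p\beta$. The inequality $(z-a)_+\leq z^2/(4a)$, valid for $a>0$, gives
\[
\EE(Y-\beta')_+\leq\frac{\operatorname{Var}Y}{4\eps p\beta}\leq\frac{m}{4\eps\beta}\leq\eps pm.
\]
Hence $\EE f_C(R)\geq(1-\eps)p(\alpha-1)|C|$, and so $f_C(F)\geq(1-2\eps)p(\alpha-1)|C|$. For large $\tau$,
\[
\Bigl(1-\frac1\alpha\Bigr)(1-2\eps)p(\alpha-1)\geq\frac{Tp\tau}{(1+10\eps)\rho}
\qquad\text{and}\qquad\beta'\leq(1+10\eps)\rho p\tau.
\]
Lemma~\ref{lem:fans} now yields (S1), and the claim follows.

\medskip
\noindent\emph{II. Iteration.}
Return to the setting of the lemma. Put $\tau^{(j)}=\tau/2^j$, and choose $k\geq0$ with $\tau_0\leq\tau^{(k)}<2\tau_0$. Let $\eps_j=(\tau^{(j)})^{-1/100}$ and $\rho_j=\prod_{i<j}(1+10\eps_i)$. The $\eps_j$ form a geometric sequence with $\eps_k\leq\tau_0^{-1/100}$, so $\rho_{k+1}\leq2$ for large $\tau_0$.

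Apply case (a) $k$ times, each time to the outcome of the preceding step. By induction, after $j$ steps we have a $(\tau^{(j)},\rho_j)$-system with conflict degree at most
\[
\max\bigl\{\rho_j\tau^{(j)}/\tau_0,\ (2\tau^{(j)})^{1/40}\bigr\}\leq\tau^{(j)}.
\]
For $j=k$, this maximum is at most $(\tau^{(k)})^{1/30}$, so we may finish with case (b). The result is a conflict-free $(\sigma,2)$-system with $\sigma=(\tau^{(k)})^{19/20}\geq\sqrt{\tau_0}$. The spread bound for each step holds conditionally on all earlier steps, so the spread parameters multiply. Their product is at most $\rho_{k+1}2^{-k}\leq4\tau_0/\tau$.
\end{proof}

\subsubsection{A local certificate for expansion}

We now prove Lemma~\ref{lem:fans}. The following lemma takes the place of a maximum degree condition.

\begin{lemma}[Fans with bounded overlap]\label{lem:alloc}
Let $G$ be an $(\alpha,\beta)$-expanding multigraph, where $\alpha\geq\beta\geq1$ are integers. Any family of pairwise disjoint $b$-element vertex sets can be equipped with fans so that each vertex lies in at most $2\alpha^3$ rims.
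\end{lemma}

\begin{proof}
Form a network with a node for each set $C$ of the family and a node for each vertex $v$ of $G$. Join the source to $C$ with capacity $(\alpha-1)b$, and $C$ to the sink with capacity $e_G(C,C)$. Join $C$ to each $v\notin C$ with capacity $\min\{e_G(C,\{v\}),\beta\}$, and $v$ to the sink with capacity $2\alpha^3$. An integral flow saturating the source gives the required fans.

Consider a cut whose source side contains precisely the subfamily $\cD$ and the vertex set $Z$. Write
\[
\psi(C)=e_G(C,C)+\sum_{v\notin C\cup Z}\min\{e_G(C,\{v\}),\beta\}.
\]
By the max-flow min-cut theorem, it suffices to prove that
\begin{equation}\label{eq:cut}
\sum_{C\in\cD}\psi(C)+2\alpha^3|Z|\geq(\alpha-1)b|\cD|.
\end{equation}
Suppose not. The sets $S_C=\{v\notin C\cup Z:e_G(C,\{v\})\geq\beta\}$ then satisfy
\[
\sum_{C\in\cD}|S_C|\leq\sum_{C\in\cD}\psi(C)\leq\alpha b|\cD|.
\]
Let $\cD'$ contain each member of $\cD$ independently with probability $q=\alpha^{-2}$, and put
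\[
S=Z\cup\bigcup_{C\in\cD'}S_C,\qquad X=\Bigl(\bigcup_{C\in\cD'}C\Bigr)\setminus S.
\]
By~\eqref{eq:exp},
\[
\alpha|X|\leq e_G(X,V\setminus S)+\beta|S|\leq\beta|Z|+\sum_{C\in\cD'}\psi(C).
\]
A vertex of $S_C$ lies in at most one member $C'$ of $\cD$, and $C'\neq C$. Both $C$ and $C'$ belong to $\cD'$ with probability $q^2$. Hence $\EE|X|\geq qb|\cD|-|Z|-q^2\alpha b|\cD|$. Taking expectations above and dividing by $q$, we obtain
\[
(\alpha-1)b|\cD|\leq\alpha^2(\alpha+\beta)|Z|+\sum_{C\in\cD}\psi(C).
\]
This implies~\eqref{eq:cut}, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fans}]
Put $g(b)=\alpha^{12(b-\sqrt b)}$. We construct families $\cC_b$ of $b$-element sets, with fans, by induction on $b$. We maintain that each vertex lies in at most $g(b)$ members of $\cC_b$, and in at most $2\alpha^3bg(b)$ of their rims. The required family is $\cC=\bigcup_b\cC_b$.

The fans can be chosen as soon as the first of these two bounds is known. Indeed, greedy colouring then splits $\cC_b$ into at most $bg(b)$ classes of pairwise disjoint sets, and we apply Lemma~\ref{lem:alloc} to each class.

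Let $\cC_1$ consist of all singletons. For $b\geq2$, let $\cC_b$ consist of all disjoint unions $C_0\cup C_1\cup\dots\cup C_m$ of size $b$ such that, for some $s\leq r$,
\begin{equation}\label{eq:merge}
\begin{gathered}
C_0\in\cC_r,\qquad C_1,\ldots,C_m\in\cC_s,\qquad m\geq\frac r{2\alpha s^3},\\
\Lambda(C_i)\cap\Lambda(C_0)\neq\varnothing\quad\text{for }1\leq i\leq m.
\end{gathered}
\end{equation}

\medskip
\noindent\emph{I. The local count.}
Fix a vertex $v$ and values of $s$ and $m$, which determine $r=b-ms$. The rim of a member of $\cC_r$ has at most $\alpha r$ vertices. It therefore meets the rims of at most
\[
P=2\alpha^4rs\,g(s)
\]
members of $\cC_s$. So there are at most $g(r)P^m/m!$ unions with $v\in C_0$.

If $v$ lies in one of the other sets, then that set can be chosen in at most $g(s)$ ways. Next, $C_0$ can be chosen in at most $2\alpha^4rs\,g(r)$ ways, and the remaining sets in at most $P^{m-1}/(m-1)!$ ways. This gives at most $mg(r)P^m/m!$ unions.

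Using $m+1\leq2^m$, $m!\geq(m/3)^m$, and $r/m\leq2\alpha s^3$, we bound the total by
\[
g(r)g(s)^m(24\alpha^5s^4)^m.
\]
Since $s\leq r$, we have $\sqrt b\leq\sqrt r+ms/(2\sqrt r)\leq\sqrt r+m\sqrt s/2$. Thus $g(r)g(s)^m\leq g(b)\alpha^{-6m\sqrt s}$. The number of members of $\cC_b$ containing $v$ is consequently at most
\[
g(b)\sum_{s\geq1}\sum_{m\geq1}\bigl(24s^4\alpha^{-\sqrt s}\bigr)^m\leq g(b),
\]
provided that $\alpha$ is large. This completes the construction and proves (1).

\medskip
\noindent\emph{II. The certificate.}
Let $F$ be as in (2), and suppose that disjoint sets $X$ and $S$ satisfy
\begin{equation}\label{eq:viol}
e_F(X,V\setminus S)+\beta'|S|<(1-1/\alpha)\alpha'|X|.
\end{equation}
Partition $X$ into as few members of $\cC$ as possible; a partition exists because $\cC$ contains the singletons. List the parts in order of non-increasing size. Call a part \emph{free} if its rim is disjoint from the rims of all earlier parts.

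Every part $C$ is disjoint from $S$, so
\[
\alpha'|C|\leq f_C(F)\leq e_F(C,V\setminus S)+\beta'|S\cap\Lambda(C)|.
\]
The free parts have pairwise disjoint rims. Summing over them and using~\eqref{eq:viol} shows that they cover fewer than $(1-1/\alpha)|X|$ vertices. The other parts thus cover more than $|X|/\alpha$ vertices. As $\sum_s1/(2s^2)<1$, there is an $s$ for which at least $|X|/(2\alpha s^3)$ parts of size $s$ are not free.

Assign each of these to an earlier part whose rim meets its own. By averaging, some part $C_0$ receives $m\geq|C_0|/(2\alpha s^3)>0$ of them. Since $C_0$ precedes these parts, $|C_0|\geq s$. By~\eqref{eq:merge}, their union with $C_0$ belongs to $\cC$. This contradicts the minimality of the partition.
\end{proof}

\subsubsection{Counting bonds}\label{sec:bonds}

\begin{proof}[Proof of Lemma~\ref{lem:bonds}]
The multigraph $J$ is connected, and we may assume that $s\geq\kappa$. Run the contraction process of Section~\ref{sec:init} until one part remains. A selected part contains at most half of the vertices. By (C1), the $i$th selected part $A$ containing a given vertex, counting from $i=0$, satisfies
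\begin{equation}\label{eq:growth}
|\partial A|\geq\kappa2^{i/2}.
\end{equation}

Fix a bond $B$ of size $s$. We apply (C2), stopping as soon as a side of $B$ is selected. Until then, if no edge of $B$ has been picked, the selected part $A$ is a proper subset of one side. That side is connected, so $1-x(A)\geq1/|\partial A|$. Considering the cases $x(A)\leq1/2$ and $x(A)>1/2$ separately, we obtain, for large $\kappa$,
\[
1-x(A)\geq\exp\bigl(-2x(A)\log|\partial A|\bigr)\geq\exp\bigl(-|B\cap\partial A|\,|\partial A|^{-2/3}\bigr).
\]
Summing over the ends of the edges of $B$ and using~\eqref{eq:growth} gives
\[
\sum_A|B\cap\partial A|\,|\partial A|^{-2/3}\leq2s\kappa^{-2/3}\sum_{i\geq0}2^{-i/3}\leq10s\kappa^{-2/3}.
\]
Hence, with probability at least $\exp(-10s\kappa^{-2/3})$, some selected part $A$ has $\partial A=B$.

Now fix an edge $e$. By~\eqref{eq:growth}, in any single run at most $2+4\log_2(s/\kappa)\leq s$ selected parts $A$ satisfy $e\in\partial A$ and $|\partial A|=s$. Taking expectations, we see that $e$ lies in at most $s\exp(10s\kappa^{-2/3})\leq\exp(s/\sqrt\kappa)$ bonds of size $s$.
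\end{proof}

\subsubsection{Sampling subject to tests}

We use the local lemma in the following form~\cite[Theorem~2.1]{HSS}. Let $A_i$ be finitely many events determined by independent variables, and call two events \emph{adjacent} if they share a variable. Suppose that numbers $x_i\in(0,1)$ satisfy $\PP[A_i]\leq x_i\prod_j(1-x_j)$, where the product is over the other events $A_j$ adjacent to $A_i$. Then, with positive probability, no $A_i$ occurs. Moreover, conditioning on this multiplies the probability of any further event $A$ by at most $\prod_j(1-x_j)^{-1}$, where the product is over the $A_j$ adjacent to $A$.

\begin{proof}[Proof of Lemma~\ref{lem:lll}]
Let $F$ consist of the elements of $R$ with no $\Gamma_0$-neighbour in $R$, so that $F$ is independent. We have $\EE|B_i\cap(R\setminus F)|\leq\Delta(\Gamma_0)p^2|B_i|\leq\eps p|B_i|/4$, and hence
\[
|\EE f_i(F)-\EE f_i(R)|\leq\eps p|B_i|/2.
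\]
Let $A_i$ be the event that $|f_i(F)-\EE f_i(F)|>\eps p|B_i|/2$. It is determined by the coordinates of $R$ in the set $B_i^+$ formed by $B_i$ and its $\Gamma_0$-neighbours. We have $|B_i^+|\leq h|B_i|$, and changing one coordinate changes $f_i(F)$ by at most $2h$. The bounded differences inequality~\cite{McD} gives $\PP[A_i]\leq2\exp(-2\theta|B_i|)$.

Put $x_i=2\exp(-\theta|B_i|)$. By~\eqref{eq:budget}, each $x_i$ is at most $1/2$, and $\sum_{i:\,e\in B_i^+}x_i\leq2h\theta^2$ for every $e\in E$. Therefore
\begin{equation}\label{eq:prod}
\prod_{i:\,e\in B_i^+}(1-x_i)\geq\exp(-4h\theta^2)\qquad\text{for every }e\in E.
\end{equation}
As $4h^2\theta\leq1$, the product of $1-x_j$ over the events adjacent to $A_i$ is at least $\exp(-\theta|B_i|)$. So the local lemma applies.

Condition on no $A_i$ occurring. Then $F$ satisfies all the required estimates. For $Z\subseteq E$, the conditional bound and~\eqref{eq:prod} give
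\[
\PP\Bigl[Z\subseteq F\Bigm|\bigcap_iA_i^c\Bigr]\leq\PP\Bigl[Z\subseteq R\Bigm|\bigcap_iA_i^c\Bigr]
\leq\bigl(p\exp(4h\theta^2)\bigr)^{|Z|}\leq\bigl((1+\eps)p\bigr)^{|Z|}.\qedhere
\]
\end{proof}

\end{document}
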